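\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\nsect}{{}^N\operatorname{Sect}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hM}{\widehat M}
\newcommand{\tN}{\widetilde N}
\newcommand{\hu}{\hat u}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Homotopy of finite $f$--energy maps via linear equations on coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short linear proof of a theorem of Rimoldi and Veronelli on the homotopy classes of finite $f$--energy maps from complete weighted manifolds into compact non--positively curved manifolds. The existence and regularity theory of harmonic maps is not used. In its place we solve a scalar equation on a covering of the domain, and we apply Bochner's formula to the supremum of the gradient along the fibres.
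\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^m,g_M)$ be a complete Riemannian manifold, let $f\in C^\infty(M)$, and put $d\mu=e^{-f}dV_M$ and $\vol_f(M)=\mu(M)$. All manifolds in this paper are connected and have no boundary. The $f$--Laplacian and the Bakry--\'Emery Ricci tensor are
\[
\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad \ricc_f=\ricc+\Hess f .
\]
A continuous map $u$ from $M$ to a Riemannian manifold $N$ has finite $f$--energy if it is of class $W^{1,2}_{\loc}$ and
\[
E_f(u)=\frac12\int_M|du|^2d\mu<+\infty,
\]
where $|du|$ is the Hilbert--Schmidt norm.

When $N$ is compact and non--positively curved, lower bounds on $\ricc_f$ restrict the homotopy classes of such maps. For compact $M$ this goes back to J. Eells and J. H. Sampson \cite{ES} and, with a weight, to A. Lichnerowicz \cite{L}. For non--compact $M$ and constant $f$ it is due to R. Schoen and S.--T. Yau \cite{SY}, and spectral versions were obtained in \cite{PRS,PV}. Related vanishing theorems in the weighted setting are in \cite{WX,CJQ}. Our subject is the main theorem of M. Rimoldi and G. Veronelli \cite{RV}.

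\begin{thm}\label{th_main}
Let $M$ be complete and non--compact, let $N$ be compact with $\nsect\leq0$, and let $u:M\to N$ be a continuous map of finite $f$--energy.
\begin{itemize}
\item[(\textbf{I})] If $\ricc_f\geq0$, then each of the following conditions forces $u$ to be null--homotopic:
\begin{itemize}
\item[(a)] $f$ is bounded;
\item[(b)] $f$ is convex and its critical points form an unbounded set;
\item[(c)] $\vol_f(M)=+\infty$;
\item[(d)] $\ricc_f$ is positive definite at some point;
\item[(e)] at some point, $\ricc(X,X)\neq0$ for every tangent vector $X\neq0$.
\end{itemize}
\item[(\textbf{II})] The map $u$ is also null--homotopic if $\ricc_f\geq-k^2$, where $0\leq k\in C^\infty(M)$, $k\not\equiv0$, and $\lambda_1(-\Delta_f-Hk^2)\geq0$ for some constant $H>1$.
\item[(\textbf{III})] If $\ricc_f\geq0$ and $\nsect<0$, then the homotopy class of $u$ contains a constant map or a totally geodesic map with image in a geodesic of $N$.
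\end{itemize}
\end{thm}

The proof in \cite{RV} first deforms $u$ to an $f$--harmonic map and then applies a Bochner formula for maps. The deformation is the deep step. It is reduced, through a warped product, to the existence theorem of F. Burstall \cite{Bu}, which rests on the regularity theory for energy minimizing maps.

We remove this step altogether. The only equation we solve is $(\lambda-\Delta_f)U=\lambda F$ for a real function $U$. Besides Hilbert space methods, we use Bochner's formula for functions, linear interior estimates, the strong maximum principle and elementary comparison geometry.

All three parts of Theorem \ref{th_main} fall under the single assumption
\begin{equation}\label{hyp}
\ricc_f\geq-k^2,\qquad \int_MHk^2\varphi^2d\mu\leq\int_M|\nabla\varphi|^2d\mu\quad\text{for all }\varphi\in C_c^\infty(M),
\end{equation}
where $k\geq0$ and $H>1$ are continuous functions. In (\textbf{II}) the integral inequality is the meaning of the spectral condition, and in (\textbf{I}) and (\textbf{III}) we take $k\equiv0$. Parts (\textbf{I}) and (\textbf{II}) will be read off from the following statement.

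\begin{thm}\label{th_rigid}
Let $M$ be complete and satisfy \eqref{hyp}, and let $N$ be compact with $\nsect\leq0$. Suppose that some continuous map $u:M\to N$ of finite $f$--energy is not null--homotopic. Then $k\equiv0$, $\vol_f(M)<+\infty$, and a Riemannian covering of $M$ carries a parallel vector field $X\neq0$ with $\ricc_f(X,X)=\ricc(X,X)=0$.
\end{thm}

\begin{remark}{\rm
In \cite{RV} it is observed that $H$ may be a function when $k$ is bounded, and this is used for expanding Ricci solitons. Theorem \ref{th_rigid} allows a variable $H$ with no bound on $k$.
}\end{remark}

The idea comes from the case in which $N$ is a circle. There $u$ defines a closed $L^2$ one--form with a non--zero period, and linear Hodge theory suffices. In general $\pi_1(N)$ may have no non--zero homomorphism to $\rr$. However, each non--trivial element of $\pi_1(N)$ translates a geodesic of the universal covering $\tN$, and the coordinate along this geodesic pulls back to a function with a non--zero period on a covering $\hM$ of $M$. Its differential need not be square integrable on $\hM$, but \emph{its supremum along the fibres is square integrable on $M$}. Since a supremum of subsolutions is a subsolution, the Bochner technique works with this norm in place of the $L^2$ norm.

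Several ingredients are classical. The cut--off argument in Section \ref{sec_estimate} is that of Yau's $L^2$ Liouville theorem \cite{Y}, adapted to spectral assumptions as in \cite{PRS,PV,RV}. Comparing an equation for one--forms with a scalar one through Kato's inequality is the domination principle of \cite{HSU}. It is applied to coverings of compact manifolds in \cite{ER,CR}. The sup norm of a closed one--form with fixed periods, evolving by a heat equation, is used in \cite{IK}. The closest linear result we know is M. Vieira's analogue of Theorem \ref{th_rigid} for $L^2$ harmonic one--forms on $M$ itself, when $\ricc_f\geq0$ \cite{V}. In another direction, B. Hua, S. Liu and C. Xia \cite{HLX}, following Kendall and Cheng--Tam--Wan, reduce Liouville theorems for a given $f$--harmonic map into a Hadamard space to linear ones. What we add is the fibrewise norm, together with the construction of solutions with prescribed periods for which it is finite.

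Section \ref{sec_estimate} contains the basic estimate, and Section \ref{sec_exis} the existence result. In Section \ref{sec_vanishing} we deduce Theorem \ref{th_rigid} and parts (\textbf{I}) and (\textbf{II}) of Theorem \ref{th_main}. Part (\textbf{III}) is proved in Section \ref{sec_negative}.

\section{Spectral assumptions and an estimate on coverings}\label{sec_estimate}

From now on $M$ is complete and satisfies \eqref{hyp}. We write $L=-\Delta_f-k^2$ and denote by $\|\cdot\|$ the norm of $L^2(M,\mu)$. Let $\hM\to M$ be a normal Riemannian covering, with countable deck group $\Gamma$. We identify functions on $M$, including $f$ and $k$, with $\Gamma$--invariant functions on $\hM$.

\begin{proposition}\label{prop_sup}
Let $\lambda\geq0$ and $0\leq\phi\in L^2(M,\mu)$. Let $\mathcal W$ be a countable $\Gamma$--invariant family of non--negative locally Lipschitz functions on $\hM$, each of which satisfies weakly
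\begin{equation}\label{sub}
(L+\lambda)w\leq\lambda\phi .
\end{equation}
Assume that $\psi=\sup_{w\in\mathcal W}w$ belongs to $L^2(M,\mu)$.
\begin{itemize}
\item[(i)] If $\lambda>0$, then $\|\psi\|\leq\|\phi\|$.
\item[(ii)] If $\lambda=0$, then $\psi$ is almost everywhere equal to a constant $a$, and $ka\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0\leq w\in W^{1,2}_{\loc}$ satisfy \eqref{sub}, on $\hM$ or on $M$, and let $\chi$ be Lipschitz with compact support. Testing with $\chi^2w$ gives
\begin{equation}\label{cacc}
\int\Big(|\nabla(\chi w)|^2+(\lambda-k^2)\chi^2w^2\Big)d\mu\leq\int\Big(w^2|\nabla\chi|^2+\lambda\chi^2w\phi\Big)d\mu .
\end{equation}
Enumerate $\mathcal W$ as $w_1,w_2,\dots$. The maximum of two weak subsolutions is a weak subsolution, so the functions $\max(w_1,\dots,w_j)$ satisfy \eqref{sub}. They increase to $\psi$, and by \eqref{cacc} they are bounded in $W^{1,2}_{\loc}(\hM)$. Hence $\psi$ is in $W^{1,2}_{\loc}$ and satisfies \eqref{sub} on $\hM$. This is a local property, so it holds on $M$ too.

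Now use \eqref{cacc} on $M$, with $w=\psi$ and a cut--off $0\leq\chi\leq1$ such that $\chi=1$ on a ball $B_R$ with fixed centre and $|\nabla\chi|\leq1/R$. By density, \eqref{hyp} applies to $\varphi=\chi\psi$, and we get
\[
\int_{B_R}\big((H-1)k^2+\lambda\big)\psi^2d\mu\leq R^{-2}\|\psi\|^2+\lambda\|\psi\|\,\|\phi\| .
\]
Let $R\to\infty$. For $\lambda>0$ this gives (i). For $\lambda=0$ it gives $k\psi=0$, and then \eqref{cacc} yields $\int_{B_R}|\nabla\psi|^2d\mu\leq R^{-2}\|\psi\|^2\to0$.
\end{proof}

For a continuous one--form $\omega$ on $\hM$ we set
\[
|\omega|^*(x)=\sup_{\gamma\in\Gamma}|\omega|(\gamma x),\qquad \|\omega\|_*=\big\|\,|\omega|^*\big\|\in[0,+\infty].
\]
The norm $\|\cdot\|_*$ is $\Gamma$--invariant. It is at most the norm of $L^2(\hM,\mu)$, and it controls the $L^2$ norm on each compact subset of $\hM$. By Fatou's lemma it is lower semicontinuous under pointwise convergence.

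We shall consider smooth functions $U$ and $F$ on $\hM$ such that $\Delta_fU-\lambda(U-F)$ is constant for some $\lambda\geq0$, that is,
\begin{equation}\label{eq}
d\Delta_fU=\lambda(dU-dF).
\end{equation}
For these, the weighted Bochner formula \cite{BE} reads
\begin{equation}\label{bochner}
\tfrac12\Delta_f|dU|^2=|\Hess U|^2+\ricc_f(\nabla U,\nabla U)+\lambda\langle dU,dU-dF\rangle .
\end{equation}
The function $w_\epsilon=(|dU|^2+\epsilon)^{1/2}$ has $|\nabla w_\epsilon|\leq|\Hess U|$, so that
\[
w_\epsilon\Delta_fw_\epsilon\geq(\lambda-k^2)|dU|^2-\lambda|dU|\,|dF|.
\]
Dividing by $w_\epsilon$ and letting $\epsilon\to0$, we obtain Kato's inequality
\begin{equation}\label{kato}
(L+\lambda)|dU|\leq\lambda|dF|\qquad\text{weakly on }\hM .
\end{equation}
Thus Proposition \ref{prop_sup} applies to $\mathcal W=\{|dU|\circ\gamma:\gamma\in\Gamma\}$ and $\phi=|dF|^*$, and gives the following.

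\begin{corollary}\label{cor_est}
Let $U,F$ satisfy \eqref{eq}, with $\|dU\|_*$ and $\|dF\|_*$ finite. If $\lambda>0$, then $\|dU\|_*\leq\|dF\|_*$. If $\lambda=0$, then $|dU|^*$ is almost everywhere equal to a constant $a$, and $ka\equiv0$.
\end{corollary}

Limits will be taken by means of the next lemma.

\begin{lemma}\label{lem_comp}
Let $(U_j,F_j,\lambda_j)$ satisfy \eqref{eq}, with $\|dU_j\|_*\leq A$, $\lambda_j\to\lambda$ and $F_j\to F$ in $C^\infty_{\loc}$. After subtracting constants, a subsequence of $U_j$ converges in $C^\infty_{\loc}$ to a solution $U$ of \eqref{eq} with $\|dU\|_*\leq A$.
\end{lemma}

\begin{proof}
Let $\delta_f$ be the formal adjoint of $d$ with respect to $\mu$. The forms $dU_j$ are bounded in $L^2_{\loc}$ and solve the linear elliptic system $(d\delta_f+\delta_fd+\lambda_j)\,dU_j=\lambda_j\,dF_j$. Apply interior estimates and the Arzel\`a--Ascoli theorem.
\end{proof}

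\section{Existence of solutions with prescribed periods}\label{sec_exis}

Let $N$ be compact with $\nsect\leq0$, and let $u:M\to N$ be a continuous map of finite $f$--energy which is not null--homotopic. We may assume that $u$ is smooth. Indeed, embed $N$ in a Euclidean space and mollify $u$ through a partition of unity, as in the Meyers--Serrin theorem. This gives a smooth map of finite $f$--energy which is uniformly as close to $u$ as we wish, and it remains to project it back to $N$.

Put $\Gamma=u_\sharp\pi_1(M)\leq\pi_1(N)$, and let $\hM\to M$ be the covering associated with $\ker u_\sharp$. Its deck group is $\Gamma$, and $u$ lifts to a $\Gamma$--equivariant map $\hu:\hM\to\tN$. Since $\tN$ is contractible and $u$ is not null--homotopic, $\Gamma$ is non--trivial. Fix $\gamma_0\in\Gamma\setminus\{1\}$.

We recall some standard geometry of $\tN$; see \cite{BGS} and \cite[Chapter 12]{dC}. The group $\pi_1(N)$ acts freely, and for each ball $B\subset\tN$ there is a uniform bound on the number of points that an orbit can have in $B$. The element $\gamma_0$ has an axis, that is, a unit speed geodesic $c:\rr\to\tN$ with $\gamma_0c(t)=c(t+\ell)$ for some $\ell>0$. The normal exponential map of $c$ is a diffeomorphism. So the nearest point projection onto $c$ has the form $y\mapsto c(h(y))$ for a smooth function $h:\tN\to\rr$, and $h\circ\gamma_0=h+\ell$. If $\nsect\leq-b^2$ with $b\geq0$, then
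\begin{equation}\label{decay}
|dh|(y)\leq\frac{1}{\cosh\big(b\dist(y,c)\big)}\leq1 .
\end{equation}
To check this, move $y$ in a direction $v$ and consider the resulting variation of the perpendicular from $c$ to $y$. Its normal Jacobi field $J$ has $J(0)=dh(v)\dot c$ and $\langle J(0),J'(0)\rangle=0$, and its length at $y$ is at most $|v|$. Then \eqref{decay} follows from $|J|''\geq b^2|J|$.

Set $F=h\circ\hu$, so that $|dF|\leq|du|$. The following result takes the place of the existence of an $f$--harmonic representative.

\begin{theorem}\label{th_exis}
For every $\lambda\geq0$ there is a smooth solution $U_\lambda$ of \eqref{eq} on $\hM$ such that
\begin{itemize}
\item[(i)] $\|dU_\lambda\|_*\leq5\|du\|$;
\item[(ii)] if $\gamma\in\Gamma$ and $h\circ\gamma=h+t$ with $t\in\rr$, then $U_\lambda\circ\gamma=U_\lambda+t$.
\end{itemize}
Moreover, $dU_\lambda\to dU_0$ pointwise along a sequence of positive $\lambda$ tending to $0$.
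\end{theorem}

\begin{proof}
\textbf{Step a.} Fix $\lambda>0$. Let $\varrho=\dist(\cdot,c(0))$ on $\tN$, so that $|h|\leq\varrho$. Take a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$ and $|\zeta'|\leq2$. Put
\[
h_j=\zeta(\varrho/j)\,h,\qquad F_j=h_j\circ\hu .
\]
Then $|dh_j|\leq5$, hence $|dF_j|\leq5|du|$, and $F_j\to F$ in $C^\infty_{\loc}$. The map $\hu$ sends each fibre of $\hM\to M$ injectively into an orbit, and $h_j$ is supported in a ball. So, for fixed $j$, the form $dF_j$ is non--zero at a bounded number of points of each fibre. It follows that $dF_j\in L^2(\hM,\mu)$.

Let $\xi_j$ minimize the coercive quadratic functional
\[
\xi\longmapsto\int_{\hM}\big(|dF_j+d\xi|^2+\lambda\xi^2\big)d\mu
\]
on the Hilbert space $W^{1,2}(\hM,\mu)$. Then $V_j=F_j+\xi_j$ solves $\Delta_fV_j=\lambda(V_j-F_j)$, so it is smooth. Since $dV_j\in L^2(\hM,\mu)$, the norm $\|dV_j\|_*$ is finite, and Corollary \ref{cor_est} gives $\|dV_j\|_*\leq5\|du\|$. Letting $j\to\infty$ by Lemma \ref{lem_comp}, we obtain a solution $U_\lambda$ of \eqref{eq} satisfying (i).

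\textbf{Step b.} Suppose that $h\circ\gamma=h+t$, so that $F\circ\gamma=F+t$, and put $D=U_\lambda\circ\gamma-U_\lambda$. The function $\Delta_fU_\lambda-\lambda(U_\lambda-F)$ is constant. Subtracting its values at $\gamma x$ and at $x$, we find
\[
\Delta_fD=\lambda(D-t).
\]
Also $\|dD\|_*\leq2\|dU_\lambda\|_*<+\infty$. Corollary \ref{cor_est}, applied to the pair $(D,t)$, shows that $D$ is constant. The equation then gives $D=t$, which is (ii).

\textbf{Step c.} The bound (i) does not depend on $\lambda$. Lemma \ref{lem_comp} therefore provides a limit $U_0$ along a sequence $\lambda\to0$, and (i) and (ii) pass to this limit.
\end{proof}

\section{Vanishing results}\label{sec_vanishing}

We shall use the following consequence of \eqref{bochner}.

\begin{lemma}\label{lem_max}
Suppose that $\ricc_f\geq0$, that $V\in C^\infty(\hM)$ satisfies $d\Delta_fV=0$, and that $|dV|$ attains its maximum. Then $\nabla V$ is parallel and $\ricc_f(\nabla V,\nabla V)=0$.
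\end{lemma}

\begin{proof}
By \eqref{bochner} with $\lambda=0$, the function $|dV|^2$ is $f$--subharmonic. By the strong maximum principle it is constant, so both remaining terms on the right of \eqref{bochner} vanish.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_rigid})]
Let $U=U_0$ be given by Theorem \ref{th_exis}. By Corollary \ref{cor_est} there is a constant $a$ with $ka\equiv0$ and
\begin{equation}\label{const}
|dU|^*=a\ \text{ almost everywhere},\qquad\text{hence}\qquad |dU|\leq a\ \text{ everywhere}.
\end{equation}
Since $U\circ\gamma_0=U+\ell$, the function $U$ is not constant, and so $a>0$. Therefore $k\equiv0$. Moreover $a^2\vol_f(M)=\|dU\|_*^2$ is finite.

Choose $x_0\in\hM$ with $|dU|^*(x_0)=a$, and $\gamma_j\in\Gamma$ with $|dU|(\gamma_jx_0)\to a$. By Lemma \ref{lem_comp}, a subsequence of $U\circ\gamma_j$ converges, up to constants, to a function $V$ with
\[
d\Delta_fV=0,\qquad |dV|\leq a=|dV|(x_0).
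\]
By Lemma \ref{lem_max}, $X=\nabla V$ is a non--zero parallel field with $\ricc_f(X,X)=0$. The curvature tensor annihilates parallel fields, so $\ricc(X,X)=0$ as well.
\end{proof}

Conditions (a) and (b) are special cases of (c), by results of G. Wei and W. Wylie \cite[Theorems 1.3 and 5.3]{WW}. For completeness we include the proof, which is the argument of Calabi and Yau for the infinitude of the volume.

\begin{lemma}\label{lem_vol}
If $M$ is non--compact, $\ricc_f\geq0$, and (a) or (b) holds, then $\vol_f(M)=+\infty$.
\end{lemma}

\begin{proof}
In case (a), let $p$ be any point and $C=\sup|f|$. In case (b), let $p$ be a critical point of $f$ and $C=0$. Put $r=\dist(p,\cdot)$. Let $x\neq p$ lie outside the cut locus of $p$, and write $f(t)$ for the restriction of $f$ to the unit speed minimizing geodesic from $p$ to $x$. We use the second variation formula with the factor $t/r$, the bound $\ricc\geq-\Hess f$, and two integrations by parts. At $x$ this gives
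\begin{align*}
\Delta_fr&\leq\frac{m-1}{r}+\frac1{r^2}\int_0^rt^2f''(t)\,dt-f'(r)\\
&=\frac{m-1}{r}+\frac2{r^2}\int_0^r\big(f(t)-f(r)\big)dt\leq\frac{m-1+4C}{r},
\end{align*}
where in case (b) we used that $f(t)$ is non--decreasing. Hence $\Delta_fr^2\leq2(m+4C)$, and as usual this holds weakly on all of $M$.

Fix $o\in M$, suppose that $R=\dist(o,p)>1$, and test this inequality with the function $\min\{1,(R+1-r)_+/2\}$. We obtain
\[
(R-1)\,\mu\big(B_1(o)\big)\leq\int_{\{R-1<r<R+1\}}r\,d\mu\leq2(m+4C)\vol_f(M).
\]
In both cases $p$ can be chosen with $R$ arbitrarily large.
\end{proof}

\begin{proof}[Proof (of parts (\textbf{I}) and (\textbf{II}) of Theorem \ref{th_main})]
Suppose that $u$ is not null--homotopic, and apply Theorem \ref{th_rigid}. The conclusion $k\equiv0$ contradicts the assumption in (\textbf{II}). The finiteness of $\vol_f(M)$ contradicts (c) and, by Lemma \ref{lem_vol}, also (a) and (b). The field $X$ vanishes nowhere, so it contradicts (d) and (e).
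\end{proof}

\section{Negatively curved targets}\label{sec_negative}

It remains to prove part (\textbf{III}). Here $k\equiv0$, and $\nsect\leq-b^2$ for some $b>0$ by compactness. Assume that $u$ is not null--homotopic. We keep the notation of the previous sections; in particular $U=U_0$ satisfies \eqref{const} with $a>0$. The additional information is that, by \eqref{decay}, $dh$ decays away from the axis.

\begin{lemma}\label{lem_index}
The cyclic group $Z=\langle\gamma_0\rangle$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the index is infinite. For $\nu\in\mathbb N$ and a function $w\geq0$ on $\hM$, set
\[
S_\nu w(x)=\sup\sum_{i=1}^\nu w(\gamma_ix),
\]
the supremum being over all $\gamma_1,\dots,\gamma_\nu\in\Gamma$ for which the cosets $Z\gamma_i$ are distinct. We estimate $S_\nu|dU|$ from both sides.

First, $S_\nu|dU|=\nu a$ almost everywhere. Indeed, let $|dU|^*(x)=a$. If this supremum is attained, then $|dU|\equiv a$ by Lemma \ref{lem_max}. If it is not, every maximizing sequence meets infinitely many cosets, because $|dU|(\gamma x)$ depends only on $Z\gamma$. In either case $S_\nu|dU|(x)=\nu a$.

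Next, let $\epsilon>0$. By \eqref{decay}, the set $\{|dh|\geq\epsilon\}$ lies within bounded distance of $c$, and so in $Z\cdot B$ for some ball $B$. Let $C_\epsilon$ bound the number of points of an orbit in $B$. If the cosets $Z\gamma_i$ are distinct and $y\in\tN$, then at most $C_\epsilon$ of the points $\gamma_iy$ lie in $Z\cdot B$. Hence
\[
S_\nu|dF|\leq\phi:=(C_\epsilon+\nu\epsilon)|du|.
\]
For $\lambda>0$, the sums $\sum_i|dU_\lambda|\circ\gamma_i$ form a countable $\Gamma$--invariant family. By \eqref{kato} they satisfy \eqref{sub} with this $\phi$, and their supremum is at most $\nu|dU_\lambda|^*\in L^2(M,\mu)$. Proposition \ref{prop_sup} gives $\big\|S_\nu|dU_\lambda|\big\|\leq\|\phi\|$. Letting $\lambda\to0$ along the sequence in Theorem \ref{th_exis} and using Fatou's lemma, we get
\[
\nu a\vol_f(M)^{1/2}=\big\|S_\nu|dU|\big\|\leq(C_\epsilon+\nu\epsilon)\|du\|.
\]
Divide by $\nu$, let $\nu\to\infty$, and then let $\epsilon\to0$. This gives $a=0$, a contradiction.
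\end{proof}

\begin{proof}[Proof (of part (\textbf{III}) of Theorem \ref{th_main})]
Let $\gamma\in\Gamma$. By Lemma \ref{lem_index}, the group $Z\cap\gamma Z\gamma^{-1}$ contains a non--trivial element, and both $c$ and $\gamma c$ are axes of this element. In negative curvature axes are unique \cite[Chapter 12]{dC}, so $\gamma$ preserves the line $c(\rr)$. Since the action is free, $\gamma$ cannot reverse it. Thus $\gamma c(t)=c(t+t_\gamma)$ for some $t_\gamma\in\rr$, and $h\circ\gamma=h+t_\gamma$. By Theorem \ref{th_exis},
\[
U\circ\gamma=U+t_\gamma\qquad\text{for all }\gamma\in\Gamma .
\]
In particular $|dU|$ is $\Gamma$--invariant. By \eqref{const} it equals $a$, and Lemma \ref{lem_max} gives $\Hess U=0$.

Therefore $c\circ U:\hM\to\tN$ is totally geodesic and $\Gamma$--equivariant. It descends to a totally geodesic map $v:M\to N$ with image in a closed geodesic. Finally, the geodesic segments from $\hu(x)$ to $c(U(x))$ define a $\Gamma$--equivariant homotopy, which descends to a homotopy from $u$ to $v$.
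\end{proof}

\end{document}
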